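\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bG}{\mathbf G}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\CI}{\breve{\mathcal I}}
\newcommand{\CJ}{\breve{\mathcal J}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tS}{\widetilde{\mathbb S}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The dimension of closed ADLVs of parahoric level]{A short proof of the dimension formula for closed affine Deligne--Lusztig varieties of parahoric level}
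\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, case-free proof of Sadhukhan's formula for the dimension of $X(\mu,b)_J$ for split groups. The formula is shown to be an upper bound for every $\mu$, and it is attained at every parahoric level under weaker genericity hypotheses than before.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a split connected reductive group over a non-archimedean local field $F$. Write $\breve F$ for the completion of the maximal unramified extension of $F$, $\sigma$ for its Frobenius, and $\breve G=\bG(\breve F)$. A dominant cocharacter $\mu$, an element $b\in\breve G$ and a standard parahoric subgroup $\CJ$ of type $J$ determine the closed affine Deligne--Lusztig variety \cite{Rap05}
\[
X(\mu,b)_J=\{g\CJ\in\breve G/\CJ:\ g^{-1}b\sigma(g)\in\CJ\Adm(\mu)\CJ\}.
\]
It is a subscheme of the partial affine flag variety, understood in mixed characteristic as a perfect scheme \cite{Zhu17,BS17}. Such varieties model Newton strata in the reduction of Shimura varieties and of moduli of shtukas.

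He \cite{He16a} showed that $X(\mu,b)_J$ is nonempty exactly when $[b]\in B(\bG,\mu)$. Its dimension at hyperspecial level is known from \cite{GHKR06,Vie06,Zhu17}. At Iwahori level it was computed by He and Yu \cite{HY21} for superregular $\mu$, and by Sadhukhan \cite{Sad23} for regular $\mu$, in both cases assuming $\mu\geq\nu(b)+2\rho^\vee$. For general $J$, put
\[
D_J(\mu,b)=\pair{\rho}{\mu-\nu(b)}-\tfrac12\df(b)
+\tfrac12\bigl[\{\ell(w_0)-\ell_R(w_0)\}-\{\ell(w_J)-\ell_R(w_J)\}\bigr],
\]
where $\ell_R$ is the reflection length. Call $\mu$ \emph{$k$-regular} if $\pair\alpha\mu\geq k$ for every simple root $\alpha$. Sadhukhan \cite[Theorem 1.1]{Sad24} proved that $\dim X(\mu,b)_J=D_J(\mu,b)$ in three situations:
\begin{enumerate}[(i)]
\item $J=\emptyset$, $\mu$ is $2$-regular, and $\mu\geq\nu(b)+\wt(w_0,1)$;
\item $J$ omits a special vertex, $\mu$ is $4$-regular, and $\mu\geq\nu(b)+2\rho^\vee+\wt(w_0,1)$;
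\item $J$ is arbitrary, $\mu$ is $(2\ell(w_0)+2)$-regular, and $\mu\geq\nu(b)+2\rho^\vee+\wt(w_0,1)$.
\end{enumerate}
Here $\wt(w_0,1)$ is a sum of positive coroots, defined in \S\ref{sec:qbg}. In this note we obtain all three from one argument, which proves somewhat more.

\begin{theorem}\label{main}
Let $J$ be any spherical type and let $[b]\in B(\bG,\mu)$.
\begin{enumerate}[(1)]
\item We have $\dim X(\mu,b)_J\leq D_J(\mu,b)$.
\item There is an element $\gamma_J$ of the coroot lattice, independent of $\mu$ and $b$, such that equality holds whenever $\mu-\gamma_J$ is dominant and $\mu\geq\nu(b)+\gamma_J$. It satisfies $\pair\alpha{\gamma_J}\leq2$ for all simple roots $\alpha$, and $\gamma_\emptyset=\wt(w_0,1)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\mu$ be $2$-regular and $[b]\in B(\bG,\mu)$. Then $\dim X(\mu,b)_J=D_J(\mu,b)$ if $J=\emptyset$ and $\mu\geq\nu(b)+\wt(w_0,1)$, and also if $J$ is arbitrary and $\mu\geq\nu(b)+2\rho^\vee$. In particular, the formula holds in cases {\rm(i)}, {\rm(ii)} and {\rm(iii)}.
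\end{corollary}

\subsection{Strategy}
The proof in \cite{Sad24} follows \cite{HY21}. It decomposes $X(\mu,b)_J$ into EKOR strata and describes the relevant admissible elements by the quantum Bruhat graph. This leads to a minimization problem on that graph, which is solved type by type. The lower bound then comes from the dimension theorems of \cite{MV20,He21}.

We pull $X(\mu,b)_J$ back to the affine flag variety instead, and need none of these steps. Our geometric inputs are the hyperspecial case, He's bound by the virtual dimension, and the Deligne--Lusztig reduction. The earlier proof depends on all three as well.

The upper bound (\S\ref{sec:upper}) follows from the fact that $\ell+\ell_R$ and $\ell-\ell_R$ both increase along the Bruhat order. Counting reflections along a chain was used in the finite Weyl group in \cite[\S5.2]{HY21} and \cite[\S3.3]{Sad24}. Counting them in the Iwahori--Weyl group is what removes the regularity hypothesis.

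For the lower bound we keep Sadhukhan's idea \cite[Proposition 5.1]{Sad24} of factoring $w_0$ into a conjugate of $\overline{w_J}$ and a parabolic long element $w_I$. In \S\ref{sec:decomp} we read this factorization off from a generic $(-1)$-eigenvector of $\overline{w_J}$. This is the device behind the classification of involutions by Richardson and Springer \cite{Ric82,Spr82}, and it replaces all of the case analysis. In \S\ref{sec:proof} the factorization, together with Kostant's cascade, produces one explicit element that attains the upper bound. We reduce this element to one of the form $w_0t^\lambda$ by conjugation, in a simple instance of the method of \cite{He21}. For $J=\emptyset$ it is the element $w_0t^{\mu-\wt(w_0,1)}$ used in \cite{Sad24}.

\section{Preliminaries}

\subsection{Group-theoretic notation}
Fix a split maximal torus $T$, with root system $\Phi$, positive roots $\Phi^+$, simple roots $\Delta$ and Weyl group $W$. Let $w_0\in W$ be the long element, and let $\rho$ and $\rho^\vee$ be the half sums of the positive roots and coroots. The Iwahori--Weyl group $\tW=X_*(T)\rtimes W$ acts on $V=X_*(T)\otimes\BR$, with $t^\lambda$ acting as translation by $\lambda$. The linear part of $w\in\tW$ is denoted by $\overline w$. We give $V$ a $W$-invariant inner product.

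The base alcove is $\fa=\{a\in V:0<\pair\alpha a<1\text{ for all }\alpha\in\Phi^+\}$. It determines the Iwahori subgroup $\CI$, the simple reflections $\BS\subset\tS$ of $W$ and $\tW$, the length $\ell$ and the Bruhat order. A \emph{spherical type} is a subset $J\subset\tS$ that generates a finite group $\tW_J$. The long element of this group is $w_J$. For $I\subset\Delta$ we write $\Phi_I$ for the corresponding root subsystem and $w_I$ for the long element of its Weyl group.

For $w\in\tW$ set $\ell_R(w)=\rank(\overline w-1)$. This function is subadditive and invariant under conjugation. It is $0$ on translations and $1$ on reflections. By \cite[Lemma 2]{Car72}, it is the reflection length on $W$ and on each $\tW_J$. We put
\[
\ell^+=\ell+\ell_R,\qquad \ell^-=\ell-\ell_R.
\]

\subsection{Alcoves}
For an alcove $A$ and $\alpha\in\Phi^+$, let $k_\alpha(A)=\lfloor\pair\alpha a\rfloor$, where $a$ is any point of $A$. The number of root hyperplanes separating two alcoves is
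\[
d(A,B)=\sum_{\alpha\in\Phi^+}|k_\alpha(A)-k_\alpha(B)|,
\]
and $\ell(w)=d(\fa,w\fa)$. Set $h(A)=\sum_{\alpha\in\Phi^+}k_\alpha(A)$, and write $A\preceq B$ if $k_\alpha(A)\leq k_\alpha(B)$ for all $\alpha\in\Phi^+$. Then
\begin{equation}\label{eq:h}
d(A,B)=h(B)-h(A)\quad\text{if }A\preceq B.
\end{equation}
An element with linear part $w_0$ reverses $\preceq$.

We use two more standard facts. If $s$ is a reflection, then $ws<w$ exactly when the wall of $s$ separates $\fa$ from $w^{-1}\fa$. If $\lambda$ is dominant, then all translations in $Wt^\lambda W$ have length $\pair{2\rho}\lambda$, and $w_0t^\lambda$ is the unique longest element of this double coset, of length $\ell(w_0)+\pair{2\rho}\lambda$.

Let $P^\vee$ be the coweight lattice, regarded inside the span of the coroots. The Iwahori--Weyl group $\tW_{\rm ad}=P^\vee\rtimes W$ of the adjoint group also acts on $V$. It normalizes $\tW$ and preserves $d$, and its length function is again $\ell(g)=d(\fa,g\fa)$.

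\subsection{Affine Deligne--Lusztig varieties}
A $\sigma$-conjugacy class $[b]$ in $\breve G$ is determined by its Kottwitz point $\kappa(b)\in X_*(T)/\BZ\Phi^\vee$ and its dominant Newton point $\nu(b)$ \cite{Kot97}. For $\lambda,\lambda'\in V$, we write $\lambda\leq\lambda'$ if $\lambda'-\lambda$ is a nonnegative combination of positive coroots. For dominant $\mu$, the set $B(\bG,\mu)$ consists of the classes with $\kappa(b)=\mu+\BZ\Phi^\vee$ and $\nu(b)\leq\mu$. The set $\Adm(\mu)$ consists of the $w\in\tW$ with $w\leq t^{\mu'}$ for some $\mu'\in W\mu$. The defect $\df(b)$ is the $F$-rank of $\bG$ minus that of the $\sigma$-centralizer of $b$. We abbreviate
\[
\delta(b)=\df(b)+\pair{2\rho}{\nu(b)}.
\]

For $w\in\tW$, let $X_w(b)=\{g\CI:g^{-1}b\sigma(g)\in\CI w\CI\}$, with the convention $\dim\emptyset=-\infty$. The projection $\breve G/\CI\to\breve G/\CJ$ is a fibration whose fibres are flag varieties of dimension $\ell(w_J)$. Also, $\CJ z\CJ=\CI\tW_Jz\tW_J\CI$ for $z\in\tW$. Taking preimages, we get for every finite subset $Z\subset\tW$
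\begin{equation}\label{eq:pullback}
\dim\{g\CJ:g^{-1}b\sigma(g)\in\CJ Z\CJ\}+\ell(w_J)=\max_{w\in\tW_JZ\tW_J}\dim X_w(b).
\end{equation}

\subsection{The quantum Bruhat graph}\label{sec:qbg}
We need this graph only to define $\wt(w_0,1)$. Its vertex set is $W$. For $\alpha\in\Phi^+$ there is an edge $u\to us_\alpha$ of weight $0$ if $\ell(us_\alpha)=\ell(u)+1$, and one of weight $\alpha^\vee$ if $\ell(us_\alpha)=\ell(u)+1-\pair{2\rho}{\alpha^\vee}$. All shortest paths from $u$ to $u'$ have the same total weight \cite[Lemma 1]{Pos05}, which is denoted by $\wt(u,u')$.

\section{Recollections from previous works}

We quote three results.

\begin{theorem}[{\cite{Gas10,GHKR06,Vie06,Zhu17}}]\label{hyperspecial}
Let $\breve{\mathcal K}$ be the hyperspecial subgroup of type $\BS$. If $\lambda$ is dominant and $[b]\in B(\bG,\lambda)$, then $\{g\breve{\mathcal K}:g^{-1}b\sigma(g)\in\breve{\mathcal K}t^\lambda\breve{\mathcal K}\}$ is nonempty of dimension $\pair\rho\lambda-\frac12\delta(b)$.
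\end{theorem}

Write $w\in\tW$ as $ut^\lambda u'$, where $u,u'\in W$, $\lambda$ is dominant and $t^\lambda u'$ is minimal in $Wt^\lambda u'$. Set $\eta(w)=u'u$. All we need about this element is that it is $W$-conjugate to $\overline w$.

\begin{theorem}[{\cite[Corollary 10.4]{He14}, \cite[Theorem 2.30]{He16b}}]\label{virtual}
For all $w\in\tW$ and $b\in\breve G$, we have $2\dim X_w(b)\leq\ell(w)+\ell(\eta(w))-\delta(b)$.
\end{theorem}

\begin{proposition}[{\cite[Corollary 2.5.3]{GH10}; see also \cite[\S3]{He21}}]\label{DL}
If $s\in\tS$ and $\ell(sws)=\ell(w)+2$, then $\dim X_{sws}(b)\geq\dim X_w(b)+1$.
\end{proposition}

The next two consequences are well known (compare \cite{He14,MV20}). We include the proofs.

\begin{lemma}\label{longest}
If $\lambda$ is dominant and $[b]\in B(\bG,\lambda)$, then
\[
2\dim X_{w_0t^\lambda}(b)=\ell(w_0t^\lambda)+\ell(w_0)-\delta(b).
\]
\end{lemma}

\begin{proof}
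By Theorem \ref{hyperspecial} and \eqref{eq:pullback}, the right side is the maximum of $2\dim X_w(b)$ over $w\in Wt^\lambda W$. By Theorem \ref{virtual}, no element shorter than $w_0t^\lambda$ attains this value.
\end{proof}

\begin{lemma}\label{conjugate}
Let $y\in\tW$ and $g\in\tW_{\rm ad}$ satisfy $\ell(gyg^{-1})=\ell(y)+2\ell(g)$. Then
\[
\dim X_{gyg^{-1}}(b)\geq\dim X_y(b)+\ell(g).
\]
\end{lemma}

\begin{proof}
Write $g=s_n\cdots s_1\tau$ with $s_i\in\tS$, $n=\ell(g)$ and $\tau\fa=\fa$. A lift of $\tau$ to $\bG_{\rm ad}(F)$ acts on $\bG$ by an $F$-automorphism that preserves $\CI$. This automorphism is inner over $\overline F$, so it preserves Kottwitz and Newton points and hence fixes $[b]$. Thus $X_{\tau y\tau^{-1}}(b)\cong X_y(b)$. Each of the successive conjugations by $s_1,\dots,s_n$ raises the length by at most $2$, hence by exactly $2$ under our hypothesis. Now apply Proposition \ref{DL} $n$ times.
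\end{proof}

\section{The upper bound}\label{sec:upper}

By \eqref{eq:pullback} with $Z=\Adm(\mu)$, Theorem \ref{main} amounts to comparing the maximum of $2\dim X_w(b)$ over $w\in\tW_J\Adm(\mu)\tW_J$ with the number
\begin{equation}\label{eq:M}
M:=2D_J(\mu,b)+2\ell(w_J)=\pair{2\rho}\mu+\ell^+(w_J)+\ell^-(w_0)-\delta(b).
\end{equation}

\begin{proposition}\label{upper}
If $w\in\tW_J\Adm(\mu)\tW_J$, then $2\dim X_w(b)\leq M$.
\end{proposition}

\begin{proof}
The Bruhat order is generated by multiplications by a reflection that raise $\ell$. Such a step changes $\ell_R$ by at most $1$. Hence $\ell^+$ and $\ell^-$ are both weakly increasing for the Bruhat order.

If $y\leq z$ and $s\in\tS$, then $sy\leq\max(z,sz)$ and $ys\leq\max(z,zs)$ by the lifting property. So $w$ lies below some element of $\tW_Jt^{W\mu}\tW_J=\tW_Jt^{W\mu}$, say $w\leq ut^{\mu'}$ with $u\in\tW_J$ and $\mu'\in W\mu$. As $\ell^+$ is subadditive and $u\leq w_J$, we get
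\[
\ell^+(w)\leq\ell^+(u)+\ell^+(t^{\mu'})\leq\ell^+(w_J)+\pair{2\rho}\mu.
\]
Since $\ell_R(\eta(w))=\ell_R(w)$ and $\eta(w)\leq w_0$, it follows that
\[
\ell(w)+\ell(\eta(w))=\ell^+(w)+\ell^-(\eta(w))\leq\pair{2\rho}\mu+\ell^+(w_J)+\ell^-(w_0).
\]
Theorem \ref{virtual} finishes the proof.
\end{proof}

\section{Decomposing the long element}\label{sec:decomp}

The following lemma describes Kostant's cascade \cite{Kos12}. For its relation to the quantum Bruhat graph, compare \cite{Cav16} and \cite[\S5]{Sad23}.

\begin{lemma}\label{cascade}
Let $I\subset\Delta$. There are pairwise orthogonal roots $\beta_1,\dots,\beta_m\in\Phi_I^+$ with $w_I=s_{\beta_1}\cdots s_{\beta_m}$, and hence $m=\ell_R(w_I)$, such that $\xi_I=\sum_j\beta_j^\vee$ satisfies
\[
\pair{2\rho}{\xi_I}=\ell(w_I)+m,\qquad \pair\alpha{\xi_I}\leq2\ \text{ for }\alpha\in I,\qquad \xi_I=\wt(w_I,1).
\]
\end{lemma}

\begin{proof}
We use induction on $|I|$, the case $I=\emptyset$ being trivial. Let $\theta$ be the highest root of a component of $\Phi_I$. Then $\pair\alpha{\theta^\vee}\in\{0,1\}$ for all $\alpha\in\Phi_I^+\setminus\{\theta\}$ \cite[VI, \S1.8, Proposition 25]{Bou}. So the roots of $\Phi_I$ orthogonal to $\theta$ form $\Phi_{I'}$ for some $I'\subsetneq I$.

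The element $s_\theta w_{I'}$ makes $\Phi_{I'}^+$ negative. It sends $\theta^\vee$ to $-\theta^\vee$, so it makes the rest of $\Phi_I^+$ negative too. Therefore $w_I=s_\theta w_{I'}=w_{I'}s_\theta$. Since $s_\theta$ permutes $\Phi^+\setminus\Phi_I$, we have
\begin{equation}\label{eq:theta}
\pair{2\rho}{\theta^\vee}=\sum_{\alpha\in\Phi_I^+}\pair\alpha{\theta^\vee}=\ell(w_I)-\ell(w_{I'})+1.
\end{equation}

Adjoin $\theta$ to the roots obtained for $I'$, so that $\xi_I=\theta^\vee+\xi_{I'}$. The first identity follows from \eqref{eq:theta}. The inequality holds because $\pair\alpha{\theta^\vee}=0$ for $\alpha\in I'$, while $\pair\alpha{\xi_{I'}}\leq0$ for $\alpha\in I\setminus I'$. Finally, \eqref{eq:theta} says that $w_I\to w_{I'}$ is an edge of weight $\theta^\vee$. Inductively we get a path from $w_I$ to $1$ with $m$ edges and weight $\xi_I$. It is a shortest path, because each edge multiplies by a reflection and $m=\ell_R(w_I)$.
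\end{proof}

\begin{proposition}\label{decomp}
Let $J$ be a spherical type. There exist $x\in W$, $I\subset\Delta$ and a point $a$ of the alcove $A=x^{-1}\fa$ such that $r=x^{-1}w_Jx$ has the following properties.
\begin{enumerate}[(1)]
\item The vector $r(a)-a$ is dominant. In particular, $A\preceq rA$.
\item For $\alpha\in\Phi_I^+$ we have $-1<\pair\alpha a<0$, and $\pair\alpha{r(y)}=\pair\alpha y$ for all $y\in V$.
\item We have $w_0=w_I\overline r$ and $\ell_R(w_0)=\ell_R(w_I)+\ell_R(w_J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $w_J$ is an affine involution, the affine map $y\mapsto w_J(y)-y$ sends $V$ onto the $(-1)$-eigenspace $E$ of $\overline{w_J}$. Since $\fa$ is open, we can choose $a_0\in\fa$ so that every root vanishing on $e_0=w_J(a_0)-a_0$ vanishes on all of $E$. Choose $x\in W$ so that $x^{-1}(e_0-\varepsilon a_0)$ is dominant for all small $\varepsilon>0$. Put
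\[
a=x^{-1}a_0,\qquad e=x^{-1}e_0=r(a)-a,\qquad I=\{\alpha\in\Delta:\pair\alpha e=0\}.
\]
Then $e$ is dominant, which is (1), and $\Phi_I$ is the set of roots vanishing on $e$.

Let $\alpha\in\Phi_I^+$. It vanishes on $x^{-1}E$, which contains $r(y)-y$ for every $y$. The dominance of $e-\varepsilon a$ gives $\pair\alpha a\leq0$, and $xa\in\fa$ gives $0<|\pair\alpha a|<1$. This proves (2).

By (2), $\overline r$ fixes the roots in $\Phi_I$, so $w_I\overline r$ makes $\Phi_I^+$ negative. It sends $e$ to $-e$, so it also makes the remaining positive roots negative. Hence $w_I\overline r=w_0$. The $(-1)$-eigenspace of $w_I$ lies in the span of $\Phi_I^\vee$, on which $\overline r$ is the identity. Thus the involutions $w_I$ and $\overline r$ have orthogonal $(-1)$-eigenspaces, whose sum is the $(-1)$-eigenspace of $w_0$. Comparing dimensions gives (3).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

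\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Proposition \ref{upper}, \eqref{eq:pullback} and \eqref{eq:M}. For part (2) it suffices to find one element $w'\in\Adm(\mu)\tW_J$ with $2\dim X_{w'}(b)\geq M$.

Take $x,I,a,A,r$ from Proposition \ref{decomp}, and $\beta_1,\dots,\beta_m,\xi_I$ from Lemma \ref{cascade}. Let $c_j=t^{-\beta_j^\vee}s_{\beta_j}$ be the reflection in the hyperplane $\beta_j=-1$, and put $c=c_1\cdots c_m=t^{-\xi_I}w_I$. The linear part of $cr$ is $w_0$. Define $v\in P^\vee$ by $\pair\alpha v=k_\alpha(A)+1$ for $\alpha\in\Delta$, so that
\begin{equation}\label{eq:box}
0<\pair\alpha{v-a}<1\quad\text{for all }\alpha\in\Delta.
\end{equation}
Now set
\[
\gamma_J=v-cr(v),\qquad w=t^\mu cr,\qquad w'=xwx^{-1},\qquad \lambda=w(v)-v=\mu-\gamma_J.
\]
Since $cr$ lies in the affine Weyl group, $\gamma_J$ lies in the coroot lattice. It does not depend on $\mu$ or $b$.

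\medskip
(a) \emph{We have $\pair\alpha{\gamma_J}=\pair\alpha{\xi_I}\leq2$ for $\alpha\in I$, and $\pair\alpha{\gamma_J}<2$ for $\alpha\in\Delta\setminus I$. Moreover, $\gamma_\emptyset=\wt(w_0,1)$.}

By Proposition \ref{decomp}(2), the roots in $\Phi_I$ vanish on $v$ and on $r(v)$. Hence $cr(v)=r(v)-\xi_I$ and $\gamma_J=\xi_I+v-r(v)$. With Lemma \ref{cascade}, this gives the claim for $\alpha\in I$. If $J=\emptyset$, then $r=1$ and $I=\Delta$, so $\gamma_\emptyset=\xi_\Delta=\wt(w_0,1)$.

Now let $\alpha\in\Delta\setminus I$. Since $\overline{cr}=w_0$, we can write
\[
\gamma_J=(v-a)-w_0(v-a)-\bigl(cr(a)-a\bigr).
\]
By \eqref{eq:box}, and because $-w_0$ permutes $\Delta$, the vectors $v-a$ and $-w_0(v-a)$ each pair with $\alpha$ to less than $1$. Next,
\[
cr(a)-a=\bigl(r(a)-a\bigr)-\sum_j\bigl(\pair{\beta_j}a+1\bigr)\beta_j^\vee.
\]
Here $r(a)-a$ is dominant, $\pair{\beta_j}a+1>0$ and $\pair\alpha{\beta_j^\vee}\leq0$. So $\pair\alpha{cr(a)-a}\geq0$, and (a) follows.

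\medskip
From now on assume, as in the theorem, that $\lambda$ is dominant and $\lambda\geq\nu(b)$. Since $\lambda\equiv\mu$ modulo the coroot lattice, $[b]\in B(\bG,\lambda)$.

\medskip
(b) \emph{We have $w'\in\Adm(\mu)w_J$.}

The dominance of $\lambda$ and (a) give $\pair{\beta_j}\mu\geq\pair{\beta_j}{\gamma_J}=\pair{\beta_j}{\xi_I}=2$. Put $z_j=t^\mu c_1\cdots c_j$. As the $\beta_i$ are orthogonal,
\[
\pair{\beta_j}{z_{j-1}^{-1}(a)}=\pair{\beta_j}{a-\mu}<-1<\pair{\beta_j}a.
\]
So the wall of $c_j$ separates $A$ from $z_{j-1}^{-1}A$. Applying $x$, we find $xz_jx^{-1}<xz_{j-1}x^{-1}$. Hence $xz_mx^{-1}\leq t^{x\mu}$. Since $w'=(xz_mx^{-1})w_J$, this proves (b).

\medskip
(c) \emph{We have $A\preceq wA$ and $2\dim X_{w'}(b)\geq\ell(w')+\ell(w_0)-\delta(b)$.}

Consider the alcove $B=v+w_0\fa$. It has $k_\alpha(B)=\pair\alpha v-1$ for all $\alpha\in\Phi^+$, so $A\preceq B$ by \eqref{eq:box}. From $w=t^{v+\lambda}w_0t^{-v}$ we get $wB=v+\lambda+\fa$, so $B\preceq wB$ because $\lambda$ is dominant. As $w$ reverses $\preceq$, we obtain
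\[
A\preceq B\preceq wB\preceq wA.
\]
By \eqref{eq:h}, distances add along this chain: $d(A,wA)=2d(A,B)+d(B,wB)$.

Put $g=xt^vw_0\in\tW_{\rm ad}$. Then $g\fa=xB$ and $w'=g(w_0t^\lambda)g^{-1}$. The three distances above are therefore $\ell(w')$, $\ell(g)$ and $\ell(w_0t^\lambda)$, so that $\ell(w')=2\ell(g)+\ell(w_0t^\lambda)$. Lemmas \ref{conjugate} and \ref{longest} now give
\[
2\dim X_{w'}(b)\geq2\ell(g)+\ell(w_0t^\lambda)+\ell(w_0)-\delta(b)=\ell(w')+\ell(w_0)-\delta(b).
\]

\medskip
(d) \emph{We have $\ell(w')=\pair{2\rho}\mu+\ell^+(w_J)-\ell_R(w_0)$.}

By (c) and \eqref{eq:h}, $\ell(w')=h(wA)-h(A)$. We follow $h$ through the three factors of $w=t^{\mu-\xi_I}\cdot w_I\cdot r$.
\begin{itemize}
\item Since $A\preceq rA$, applying $r$ to $A$ raises $h$ by $d(A,rA)=\ell(w_J)$.
\item Applying $w_I$ to $rA$ permutes the $k_\alpha$ with $\alpha\in\Phi^+\setminus\Phi_I$. By Proposition \ref{decomp}(2), it changes $k_\alpha$ from $-1$ to $0$ for each $\alpha\in\Phi_I^+$. So it raises $h$ by $\ell(w_I)$.
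\item The translation adds $\pair{2\rho}{\mu-\xi_I}=\pair{2\rho}\mu-\ell(w_I)-\ell_R(w_I)$, by Lemma \ref{cascade}.
\end{itemize}
The total is $\pair{2\rho}\mu+\ell(w_J)-\ell_R(w_I)$. Proposition \ref{decomp}(3) turns this into (d).

\medskip
By (c), (d) and \eqref{eq:M}, we have $2\dim X_{w'}(b)\geq M$. In view of (b), the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\pair\alpha{\gamma_J}\leq2$ for all $\alpha\in\Delta$, both $\mu-\gamma_J$ and $2\rho^\vee-\gamma_J$ are dominant. A dominant vector in the span of the coroots is a nonnegative combination of simple coroots, so $\gamma_J\leq2\rho^\vee$. As $\gamma_\emptyset=\wt(w_0,1)$, Theorem \ref{main} applies under either hypothesis. Case (i) is the first hypothesis. Cases (ii) and (iii) imply the second, because $\wt(w_0,1)\geq0$.
\end{proof}

\end{document}
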